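\documentclass{amsart}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ko}{K_{\rm osc}}

\begin{document}

\title[The isoperimetric inequality for multiply winding curves]{A short proof of the isoperimetric inequality for multiply winding curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Miura and Okabe's isoperimetric inequality for rotationally symmetric immersed closed curves in the plane.
A single integration by parts writes the isoperimetric deficit as the integral of a square, which yields both the inequality and its equality case.
We also derive their global existence and convergence theorem for the surface diffusion flow.
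\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Rotational symmetry improves the constant in the planar isoperimetric inequality.
Miura and Okabe \cite{MO} found the optimal constant for immersed curves that need not be convex, and used it to prove that multiply covered circles are stable under the curve diffusion flow in suitable symmetry classes.
In this paper we first prove their inequality by an elementary identity, and then deduce their result on the flow.

\subsection{Isoperimetric inequality}

Write $\cL(\gamma)$ for the length and $\cA(\gamma)$ for the signed area of a closed plane curve $\gamma$.
Its isoperimetric ratio is
\[
I(\gamma):=\frac{\cL(\gamma)^2}{4\pi\cA(\gamma)}\quad\text{if }\cA(\gamma)>0,
\qquad I(\gamma):=\infty\quad\text{otherwise}.
\]
Let $A_{n,m}$ be the class of immersed closed $W^{2,1}$-curves with rotation number $n$ and $m$-th rotational symmetry (Definition \ref{def:class}).
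The index
\[
i_{n,m}:=n+m-m\left\lceil\frac{n}{m}\right\rceil
\]
is congruent to $n$ modulo $m$, and lies in $\{1,\dots,m\}$ because $n\le m\lceil n/m\rceil<n+m$.
Hence it is the only integer with these two properties, and it equals $n$ exactly when $1\le n\le m$.

\begin{theorem}[{\cite[Theorem 1.1]{MO}}]\label{thm:iso}
For all $n\in\mathbb{Z}$ and $m\in\mathbb{Z}_{>0}$,
\[
\inf_{\gamma\in A_{n,m}}I(\gamma)=i_{n,m}.
\]
A curve $\gamma\in A_{n,m}$ attains this infimum if and only if $1\le n\le m$ and $\gamma$ is a round circle traversed $n$ times counterclockwise.
\end{theorem}

For locally convex curves the inequality goes back to Epstein--Gage \cite{EG} when $1\le n<m/2$, and to Chou \cite{Chou} when $1\le n\le m$; see also \cite{Su,WLC}.
We know of two proofs in the literature that do not assume convexity.
Miura and Okabe pass to one period of the curve and solve a free boundary problem, by the direct method followed by a regularity and first variation analysis.
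Okabe, Schrader, Wheeler and Wheeler \cite{OSWW} prove the convergence of a Sobolev gradient flow.
A shorter route than either is to adapt Hurwitz's argument \cite{Hur}, since the Fourier coefficients of a constant speed curve in $A_{n,m}$ vanish outside $n+m\mathbb{Z}$ (see \cite{NN2,W20} for Fourier methods for multiply winding curves).
That route rests on Parseval's theorem.

Our proof needs only the product rule and the fundamental theorem of calculus.
As in \cite{MO} we consider one period, whose endpoints differ by a rotation through an angle $\theta\in(0,2\pi]$.
We parametrize it with constant speed on $[0,\theta]$, and show that its chord $p(u):=\gamma(u)-\gamma(0)$ satisfies
\begin{equation}\label{eq:identity}
\cL(\gamma)^2-2\theta\cA(\gamma)
=\theta\int_0^\theta\Big|p'-\frac12\Big(\cot\frac{u}{2}\Big)p-\frac12Rp\Big|^2du,
\end{equation}
where $R$ is the rotation through $\pi/2$.
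The verification takes a few lines and treats all $\theta$ at once.
It uses no compactness, no series expansion, and neither Wirtinger's inequality nor the classical isoperimetric inequality.
Indeed, the latter is the case $\theta=2\pi$.

The ingredients of \eqref{eq:identity} have classical sources.
Turning the length into a quadratic functional by a constant speed parametrization is Hurwitz's idea.
Completing a square with a cotangent is the device behind the identity $\int_0^\pi(y'^2-y^2)=\int_0^\pi(y'-y\cot x)^2$ for $y(0)=y(\pi)=0$, see \cite[Chapter VII]{HLP}, and behind Lax's proof \cite{Lax} of the classical inequality.
What we add is a vector version for the chord, in which the boundary term cancels exactly the area of the triangle formed by the origin and the two endpoints.

\subsection{Curve diffusion flow}

The curve diffusion flow, that is, the surface diffusion flow for curves, is the problem
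\begin{equation}\label{eq:CDF}\tag{CDF}
\partial_t\gamma=-(\partial_s^2\kappa)\nu,\qquad\gamma(\cdot,0)=\gamma_0,
\end{equation}
where $s$ is the arclength, $\kappa$ the signed curvature, and $\nu$ the unit normal.
Following Wheeler \cite{W13}, let $\bar\kappa$ be the mean value of $\kappa$ and set
\[
\Ko(\gamma):=\cL(\gamma)\int_\gamma(\kappa-\bar\kappa)^2\,ds,\qquad
K_n^*:=\frac{2\pi}{3}\Big(\sqrt{1+3n^2\pi}-\sqrt{3n^2\pi}\Big)^2.
\]

\begin{theorem}[{\cite[Theorem 1.2]{MO}}]\label{thm:flow}
Let $1\le n\le m$ and $0<K\le K_n^*$, and let $\gamma_0\in A_{n,m}$ be a smooth initial curve with
\begin{equation}\label{eq:small}
\Ko(\gamma_0)\le K,\qquad \frac{I(\gamma_0)}{n}\le\exp\Big(\frac{K}{8n^2\pi^2}\Big).
\end{equation}
Then the unique solution of \eqref{eq:CDF} exists for all $t\ge0$, remains in $A_{n,m}$, and satisfies $\Ko(\gamma(t))\le 2K$.
As $t\to\infty$ it converges smoothly to an $n$-times covered round circle of signed area $\cA(\gamma_0)$.
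\end{theorem}

Some restriction such as symmetry is necessary, because multiply covered circles are unstable under general perturbations \cite{EMS,Chou,MW}.
The proof in \cite{MO} combines Theorem \ref{thm:iso} with an estimate of Wheeler \cite[Proposition 3.6]{W13} and a convergence theorem of Chou \cite[Proposition A]{Chou}.
Our strategy is also Wheeler's, but we do not quote these two results.
Keeping a dissipation term in his estimate, we obtain one differential inequality that gives both the bound on $\Ko$ and exponential convergence.
Only the general parabolic theory of \eqref{eq:CDF} is taken from the literature.

Section \ref{sec:2} fixes the notation.
We prove Theorem \ref{thm:iso} in Section \ref{sec:3} and Theorem \ref{thm:flow} in Section \ref{sec:4}.

\section{Preliminaries}\label{sec:2}

We write $R_\theta$ for the counterclockwise rotation of $\mathbb{R}^2$ through $\theta$, and $R:=R_{\pi/2}$.
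For a Lipschitz curve $\gamma:[a,b]\to\mathbb{R}^2$ we set
\[
\cL(\gamma):=\int_a^b|\gamma'|,\qquad \cA(\gamma):=\frac12\int_a^bR\gamma\cdot\gamma'.
\]
Both quantities are additive under concatenation, and invariant under rotations about the origin and under orientation-preserving changes of parameter.
For closed curves they are also invariant under translations.
For an immersed $W^{2,1}$-curve we put $\tau:=\partial_s\gamma$, $\nu:=R\tau$, and $\kappa:=\partial_s\tau\cdot\nu$.
The rotation number is $\cN(\gamma):=\frac1{2\pi}\int_\gamma\kappa\,ds$.

\begin{definition}\label{def:class}
Let $\mathbb{S}^1:=\mathbb{R}/\mathbb{Z}$.
The class $A_{n,m}$ consists of the immersed curves $\gamma\in W^{2,1}(\mathbb{S}^1;\mathbb{R}^2)$ with $\cN(\gamma)=n$ for which there is $k\in\{1,\dots,m\}$ such that
\begin{equation}\label{eq:sym}
\gamma(x+1/m)=R_{2\pi k/m}\gamma(x)\qquad\text{for all }x\in\mathbb{S}^1.
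\end{equation}
\end{definition}

As observed in \cite{MO}, necessarily $k=i_{n,m}$.
Indeed, by \eqref{eq:sym} the tangent turns through the same angle on each of the $m$ periods, and this angle lies in $2\pi k/m+2\pi\mathbb{Z}$.
Summing over the periods gives $n\in k+m\mathbb{Z}$.

\section{The isoperimetric inequality}\label{sec:3}

We begin with the identity for open curves.

\begin{theorem}\label{thm:open}
Let $\theta\in(0,2\pi]$, and let $\gamma:[0,\theta]\to\mathbb{R}^2$ be a Lipschitz curve of constant speed with $\gamma(\theta)=R_\theta\gamma(0)$.
Then \eqref{eq:identity} holds.
In particular $\cL(\gamma)^2\ge2\theta\cA(\gamma)$, and equality implies $\gamma'(u)=R_ua$ for a constant vector $a$.
\end{theorem}

\begin{proof}
Let $p:=\gamma-\gamma(0)$, $r:=|\gamma(0)|$, and $c(u):=\cot(u/2)$.
Since $c'=-\frac12(1+c^2)$ and $|cp+Rp|^2=(1+c^2)|p|^2$, we have, almost everywhere in $(0,\theta)$,
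\begin{equation}\label{eq:pointwise}
\Big|p'-\frac12(cp+Rp)\Big|^2=|p'|^2-Rp\cdot p'-\Big(\frac{c}{2}|p|^2\Big)'.
\end{equation}
The three terms on the right have the integrals
\begin{align*}
\int_0^\theta|p'|^2&=\frac{\cL(\gamma)^2}{\theta},\\
\int_0^\theta Rp\cdot p'&=2\cA(\gamma)-R\gamma(0)\cdot\gamma(\theta)=2\cA(\gamma)-r^2\sin\theta,\\
\Big[\frac c2|p|^2\Big]_{0+}^{\theta-}&=\frac12\cot\frac\theta2\,\Big(2r\sin\frac\theta2\Big)^2=r^2\sin\theta.
\end{align*}
In the last line the poles of $c$ are harmless, because $p$ is Lipschitz and vanishes there.
Thus $c|p|^2\to0$ as $u\to0$, and if $\theta=2\pi$, then also $c|p|^2\to0=r^2\sin\theta$ as $u\to\theta$.
The two terms $r^2\sin\theta$ cancel, and \eqref{eq:identity} follows.

In the case of equality we have $p'=\frac12(cp+Rp)$.
This says that $R_{-u/2}\,p/\sin(u/2)$ has zero derivative on $(0,\theta)$.
Hence $p=2\sin(u/2)R_{u/2}a$ for some vector $a$, and $p'=R_ua$.
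\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Put $k:=i_{n,m}$ and $\theta:=2\pi k/m\in(0,2\pi]$, and let $\gamma\in A_{n,m}$.
By \eqref{eq:sym}, the period $\gamma|_{[0,1/m]}$ has length $\cL(\gamma)/m$ and area $\cA(\gamma)/m$.
After a constant speed reparametrization on $[0,\theta]$, Theorem \ref{thm:open} applies to it and gives
\[
\frac{\cL(\gamma)^2}{m^2}\ge\frac{4\pi k}{m}\cdot\frac{\cA(\gamma)}{m},
\qquad\text{that is,}\qquad I(\gamma)\ge k.
\]

If $I(\gamma)=k$, then Theorem \ref{thm:open} shows that $\kappa$ is a positive constant on one period, and hence on all of $\gamma$ by symmetry.
So $\gamma$ is a counterclockwise circle, covered $\cN(\gamma)=n$ times.
Such a circle has $I(\gamma)=n$, whence $n=k\in\{1,\dots,m\}$.
Conversely, if $1\le n\le m$, then a counterclockwise $n$-times covered circle has $I=n=k$.

To see that $k$ is always the infimum, we add small loops as in \cite{MO}.
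Let $q:=(n-k)/m\in\mathbb{Z}$.
Traverse the unit circle $k$ times counterclockwise, and after each arc of angle $\theta$ make $|q|$ turns around a tangent circle of radius $\varepsilon$.
Take this circle inside and counterclockwise if $q>0$, and outside and clockwise if $q<0$.
Parametrized with constant speed, the resulting curve $\gamma_\varepsilon$ is of class $C^{1,1}$, satisfies \eqref{eq:sym}, and has rotation number $k+mq=n$.
Therefore $\gamma_\varepsilon\in A_{n,m}$, and
\[
I(\gamma_\varepsilon)=\frac{(k+m|q|\varepsilon)^2}{k+mq\varepsilon^2}\to k\qquad\text{as }\varepsilon\to0.\qedhere
\]
\end{proof}

The following two remarks are not needed in the sequel.

\begin{remark}
For $0<u<\theta$, let $z(u)$ be the center of the rotation through the angle $u$ that sends $\gamma(0)$ to $\gamma(u)$.
Then $p=(R_u-{\rm Id})(\gamma(0)-z)$, and the integrand of \eqref{eq:identity} equals $4\sin^2(u/2)|z'(u)|^2$.
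Thus the deficit measures how much this center moves.
\end{remark}

\begin{remark}
The inequality in Theorem \ref{thm:open} can also be recovered from its special case $\theta=2\pi$, by the classical device of completing an arc as in Dido's problem.
Close up $\gamma$ by the counterclockwise arc of radius $r=|\gamma(0)|$ and angle $\alpha=2\pi-\theta$ centered at the origin.
The classical inequality and the Cauchy--Schwarz inequality give
\[
4\pi\Big(\cA(\gamma)+\frac{\alpha r^2}{2}\Big)\le\big(\cL(\gamma)+\alpha r\big)^2\le2\pi\Big(\frac{\cL(\gamma)^2}{\theta}+\alpha r^2\Big),
\]
and the terms containing $r$ at the two ends cancel.
\end{remark}

\section{Curve diffusion flow}\label{sec:4}

As in \cite{MO}, a \emph{smooth initial curve} is an immersed closed curve $\gamma_0$ for which \eqref{eq:CDF} is locally well posed.
This means that there is a unique maximal solution on an interval $[0,T)$, smooth for $t>0$ and converging to $\gamma_0$ in $H^2$ as $t\downarrow0$.
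By \cite[Theorem 1.1]{EMS}, $C^{2,\alpha}$-regularity of $\gamma_0$ is sufficient.

Subscripts $s$ denote arclength derivatives, $\|\cdot\|$ is the $L^2(ds)$-norm, and $f:=\kappa-\bar\kappa$.
Along the flow, $\cA$ and $\cN$ are constant, and we have the standard formulae
\begin{equation}\label{eq:evol}
\partial_t\,ds=\kappa\kappa_{ss}\,ds,\qquad
\partial_t\kappa=-\kappa_{ssss}-\kappa^2\kappa_{ss},\qquad
\frac{d\cL}{dt}=-\|\kappa_s\|^2;
\end{equation}
see \cite[Sections 2 and 3]{W13}.
We use two facts due to Dziuk, Kuwert and Sch\"atzle \cite[Theorem 3.1 and (3.2)]{DKS}, valid for every closed solution.
First, if $\|\kappa\|$ is bounded on $[0,T)$, then $T=\infty$.
Second, for each $j\ge1$ there is a constant $C_j$ such that, for $t>0$,
\begin{equation}\label{eq:DKS}
\frac{d}{dt}\|\partial_s^j\kappa\|^2+\|\partial_s^{j+2}\kappa\|^2\le C_j\|\kappa\|^{4j+10}.
\end{equation}

A smooth function $g$ of mean zero on a closed curve can be written as $g(s)=\int_0^{\cL}(\sigma/\cL-\frac12)g_s(s+\sigma)\,d\sigma$.
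The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:sup}
\|g\|_\infty^2\le\frac{\cL}{12}\|g_s\|^2,\qquad\text{and so}\qquad\|g\|\le\cL\|g_s\|.
\end{equation}
For a closed curve of rotation number $n$ we also note that
\begin{equation}\label{eq:Ko}
\cL\bar\kappa=2\pi n,\qquad\Ko=\cL\|\kappa\|^2-4\pi^2n^2,\qquad\int_\gamma|f|\,ds\le\sqrt{\Ko}.
\end{equation}

\subsection{Global existence}

For curves of rotation number $n\ge1$ and positive area, consider
\[
E:=\Ko+4\pi^2n^2\log\frac{I}{n}.
\]
The next lemma is a variant of \cite[Proposition 3.6]{W13}.

\begin{lemma}\label{lem:diss}
Let $\gamma$ solve \eqref{eq:CDF} with $\cN=n\ge1$ and $\cA>0$.
At any time $t>0$ at which $\Ko\le1/(12n^2)$, we have
\begin{equation}\label{eq:diss}
\frac{dE}{dt}\le-\cL\|\kappa_{ss}\|^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:evol} and integration by parts,
\[
\frac{d}{dt}\|\kappa\|^2=-2\|\kappa_{ss}\|^2+3\int_\gamma\kappa^2\kappa_s^2\,ds,\qquad
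4\pi^2n^2\frac{d}{dt}\log I=-2\cL\bar\kappa^2\|\kappa_s\|^2.
\]
Using \eqref{eq:Ko} and $\|\kappa\|^2\ge\cL\bar\kappa^2$, we obtain
\begin{align*}
\frac{dE}{dt}&=-2\cL\|\kappa_{ss}\|^2+3\cL\int_\gamma\kappa^2\kappa_s^2\,ds-\big(\|\kappa\|^2+2\cL\bar\kappa^2\big)\|\kappa_s\|^2\\
&\le-2\cL\|\kappa_{ss}\|^2+3\cL\int_\gamma(\kappa^2-\bar\kappa^2)\kappa_s^2\,ds.
\end{align*}
Since $\kappa^2-\bar\kappa^2=f^2+2\bar\kappa f$, it follows from \eqref{eq:Ko} that
\[
\cL\int_\gamma|\kappa^2-\bar\kappa^2|\,ds\le\Ko+4\pi n\sqrt{\Ko}\le\frac1{12}+\frac{2\pi}{\sqrt3}<4.
\]
Hence the last term in the bound for $dE/dt$ is at most $12\|\kappa_s\|_\infty^2$, which is at most $\cL\|\kappa_{ss}\|^2$ by \eqref{eq:sup}.
\end{proof}

\begin{theorem}[Global existence]\label{thm:global}
Under the assumptions of Theorem \ref{thm:flow}, we have $T=\infty$.
Moreover $\gamma(t)\in A_{n,m}$ and $\Ko\le E\le\frac32K$ for all $t\ge0$, and \eqref{eq:diss} holds for all $t>0$.
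\end{theorem}

\begin{proof}
The families $\gamma(x+1/m,t)$ and $R_{2\pi n/m}\gamma(x,t)$ solve \eqref{eq:CDF} with the same initial curve, so they coincide.
Thus $\gamma(t)\in A_{n,m}$.
The area is a positive constant by \eqref{eq:small}, and Theorem \ref{thm:iso} gives $I\ge n$.
Consequently
\[
\Ko\le E,\qquad \sqrt{4\pi n\cA(\gamma_0)}\le\cL\le\cL(\gamma_0).
\]
Next, we have
\[
K_n^*=\frac{2\pi}{3}\Big(\sqrt{1+3n^2\pi}+\sqrt{3n^2\pi}\Big)^{-2}<\frac{1}{18n^2},
\]
so \eqref{eq:small} yields $E(0)\le\frac32K<1/(12n^2)$.
By Lemma \ref{lem:diss}, the continuous function $E$ is non-increasing as long as it is below $1/(12n^2)$, so it never reaches this value.
Hence \eqref{eq:diss} holds on $(0,T)$, and $E\le\frac32K$.
Now $\|\kappa\|$ is bounded by \eqref{eq:Ko}, and therefore $T=\infty$.
\end{proof}

\subsection{Convergence}

To turn \eqref{eq:diss} into exponential decay we need a reverse isoperimetric inequality.
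Estimates of this type are proved by Fourier series in \cite{NN1} and \cite[Appendix A]{W20}.
We give a direct proof, starting from an identity used in \cite{NN1}.

\begin{lemma}\label{lem:reverse}
A smooth immersed closed curve with $\cN=n\ge1$ and $\cA>0$ satisfies $1-n/I\le\Ko/(2\pi n)$.
\end{lemma}

\begin{proof}
Translate the curve so that $w:=\nu+\bar\kappa\gamma$ vanishes at some point.
Since $w_s=-f\tau$, we have $|w|\le\int_\gamma|f|\,ds\le\sqrt{\Ko}$.
Integrating $(\gamma\cdot\tau)_s=1+\kappa\,\gamma\cdot\nu$ gives $\cL=-\int_\gamma\kappa\,\gamma\cdot\nu\,ds$, while $2\cA=-\int_\gamma\gamma\cdot\nu\,ds$.
As $\bar\kappa\,\gamma\cdot\nu=w\cdot\nu-1$ and $f$ has mean zero,
\[
2\pi n\Big(1-\frac nI\Big)=\bar\kappa(\cL-2\bar\kappa\cA)
=-\int_\gamma f\bar\kappa\,\gamma\cdot\nu\,ds=-\int_\gamma f\,w\cdot\nu\,ds\le\Ko.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
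In view of Theorem \ref{thm:global}, only the convergence remains.
We work on $t\ge1$, and $C$ denotes positive constants independent of $t$.
Lemma \ref{lem:reverse} and $I\le I(\gamma_0)$ give $\log(I/n)\le(I/n)(1-n/I)\le C\Ko$.
By \eqref{eq:sup}, \eqref{eq:diss}, and the bounds on $\cL$,
\[
E\le C\Ko\le C\cL\|\kappa_{ss}\|^2\le-C\frac{dE}{dt}.
\]
So $E$ decays exponentially, and so do $\Ko$ and $\|f\|$.

Let $j\ge1$.
By \eqref{eq:DKS} and \eqref{eq:sup}, the function $y:=\|\partial_s^j\kappa\|^2$ satisfies $y'+\cL(\gamma_0)^{-4}y\le C$, and is therefore bounded.
Integration by parts gives $\|\partial_s^j\kappa\|^2\le\|f\|\,\|\partial_s^{2j}\kappa\|$.
Together with \eqref{eq:sup}, this shows that $\|\partial_s^j\kappa\|_\infty$ decays exponentially for every $j\ge1$, and that $\|\kappa\|_\infty$ is bounded.

We finally control the parametrization.
The function $v:=\log|\partial_x\gamma|$ satisfies $\partial_tv=\kappa\kappa_{ss}$, so it is bounded.
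Since $\partial_x=e^v\partial_s$, the derivative $\partial_t\partial_x^jv$ is a polynomial in $e^v$, in $\partial_x^lv$ with $l<j$, and in $\kappa$ and its arclength derivatives.
Each of its terms contains a factor $\partial_s^l\kappa$ with $l\ge2$, which decays exponentially.
By induction on $j$, all $\partial_x^jv$ are bounded.
The same expansion and the Frenet equations then show that $\partial_t\partial_x^j\gamma=-\partial_x^j(\kappa_{ss}\nu)$ decays exponentially, uniformly in $x$, for every $j\ge0$.

Hence $\gamma(t)$ converges exponentially in every $C^j$-norm to a curve $\gamma_\infty$, which is immersed because $v$ is bounded.
The limit satisfies $\Ko(\gamma_\infty)=0$, $\cN(\gamma_\infty)=n$, and $\cA(\gamma_\infty)=\cA(\gamma_0)$.
It is therefore an $n$-times covered round circle with the required area.
\end{proof}

\end{document}
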